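# An Anderson transition with a finite upper critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tight-binding model with purely off-diagonal disorder is analysed rigorously at zero energy in all dimensions $d\ge4$. At the transition its Thouless number grows as $L^{d-3}$, the transverse localization length has $\nu=1/2$, and the longitudinal conductivity jumps, in violation of the Wegner relation. This solution is shown to fail for $d\le3$. The growth of the critical conductance, postulated in Suslov's two-parameter scaling theory, is thus proved for a microscopic Hamiltonian. The model is anisotropic and belongs to the chiral unitary class. At and above the transition the conductance is averaged over an interval of the control parameter.

PACS numbers 71.23.An, 71.30.+h, 72.15.Rn

In the one-parameter scaling theory [1] the Thouless number $g(L)$ is independent of $L$ at the mobility edge. This leads to the Wegner relation $s=(d-2)\nu$ between the exponents of the conductivity and of the localization length [2]. Suslov [3] proposed that a second parameter, associated with off-diagonal disorder, changes the picture above an upper critical dimension $d_{c2}$:

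$$g_c(L)\sim L^{\mu},\qquad s=\nu(d-2-\mu),\qquad \mu=d-d_{c2}.\tag{1}$$

His flow equations were postulated and then compared with the exponents of the self-consistent theory [4], for which $d_{c2}=4$ and $\nu=1/2$.

Most other work points the opposite way. For the Wigner–Dyson classes, analytical arguments [5] and numerical studies [6,7] indicate $d_{c2}=\infty$, and the latest two-parameter theory has an ordinary fixed point in every finite dimension [8]. For class C the question was raised in Ref. [9], and the proposed field theory suggests the value six [10]. We know of no lattice Hamiltonian for which the behaviour (1) has been proved. Our purpose is to provide one.

We use coupled chains with sublattice symmetry, whose transport is governed by the singular values of a matrix product [11,12]. Without spatial structure, the Lyapunov spectrum of such products is known from Newman's work [13]. With spatial structure, the largest exponent has been related to a directed polymer [14,15], and a linear spectral edge was recently found numerically for positive polymer transfer matrices [16]. The conductance, however, requires control of a finite fraction of the singular values of a local product, uniformly in its size. This is the main task below.

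Let $D=d-1$. Each layer $t$ is a torus $(\mathbb Z/L\mathbb Z)^D$ with $m$ orbitals per site on each of two sublattices $a$ and $b$, so there are $N=mL^D$ channels. The Hamiltonian is

$$H=\sum_t\left(e^{\tau/2}\,b_t^\dagger M_t\,a_{t-1}-b_t^\dagger a_t\right)+{\rm h.c.}\tag{2}$$

The entries of the $N\times N$ matrices $M_t$ are independent circular complex Gaussian variables. An entry joining sites $x$ and $x'$ has variance $p(x-x')/m$. Here $p=1/(2D+1)$ at the origin and its nearest neighbours, and $p=0$ elsewhere. The control parameter is $\tau$. The infinite system has no spectral gap at $E=0$ for any $\tau$, because the uniform chains $M_t=e^{-\tau/2}$ lie in the support of the disorder.

Attach ideal leads, with hopping matrix $1$, to a sample of $T$ layers. We allow a contact barrier that multiplies one lead bond by $e^{-u/2}$, $u\ge0$. Put

$$P=M_T\cdots M_1,\qquad X=P^\dagger P,\qquad y=\tau T-u,\qquad Y=y+\ln T .$$

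At $E=0$ the $a$-amplitude is multiplied across the sample by $e^{y/2}P$, and the $b$-amplitude by the inverse of its adjoint. Matching to the lead waves $b=\pm ia$ in each singular channel gives the Landauer conductance

$$g=4\,{\rm tr}\frac{e^yX}{(1+e^yX)^2},\qquad \langle g\rangle=4N\Phi''(y),\qquad \Phi(y)=\frac1N\left\langle\ln\det(1+e^yX)\right\rangle .\tag{3}$$

Below, all constants are positive and depend only on $d$ and $m$, and $f\asymp h$ means $ch\le f\le Ch$. We shall prove the following.

**Theorem.** *Let $d\ge4$ and $m\ge4$. There are constants $\tau_0,L_0,Y_0$ and $\varepsilon<1$ such that, for $L\ge L_0$, $1\le T\le L^2$ and $y\le\tau_0T$,*

$$T\Phi\asymp\begin{cases}e^Y,&Y\le1,\\ Y^2,&Y\ge1,\end{cases}\tag{4}$$

$$\langle g\rangle\asymp Ne^{y}\qquad(Y\le1),\tag{5a}$$

$$\bar g\equiv\frac1{(1-\varepsilon)Y}\int_{\varepsilon Y}^{Y}\langle g\rangle\,dY'\asymp\frac NT\qquad(Y\ge Y_0).\tag{5b}$$

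*For $d=2,3$ and any $m$ these laws fail: there is $\tau_1>0$ such that*

$$\langle g\rangle\le CNe^{-cT}\qquad(\tau\le\tau_1,\ L>2T).\tag{6}$$

Two elementary facts will be used repeatedly.

(i) Setting any fixed entries of the $M_t$ to zero cannot increase $\Phi$. Indeed, $\det(1+e^yX)$ is a sum of squared moduli of polynomials in the entries. Its logarithm is therefore subharmonic in each entry, and each entry has an independent uniform phase.

(ii) Let $f$ be a homogeneous polynomial of degree $n$ in the random entries, of degree at most one in each. If one of its monomials has coefficient $\kappa\ne0$, then

$$\langle|f|^{-1}\rangle\le C^n/|\kappa|,\qquad \langle\ln|f|^2\rangle\ge\ln|\kappa|^2-Cn.\tag{7}$$

For a single entry $\zeta$ one has $\langle|\alpha+\beta\zeta|^{-1}\rangle\le C/|\beta|$. Applying this successively to the $n$ variables of the monomial gives the first bound, and Jensen's inequality gives the second. In particular, $M_t$ is almost surely invertible.

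We begin with the upper bound in Eq. (4), which holds for all $d$, $m$ and $y$. Since $\langle M_t^\dagger M_t\rangle=1$, we have $\langle{\rm tr}X\rangle=N$ and $\Phi\le e^y$. This settles $Y\le1$.

For larger $Y$, let $P_t$ and $\Phi_t$ refer to the first $t$ layers, and put $Q=1-(1+e^yP_tP_t^\dagger)^{-1}$. A further layer $M$ multiplies the determinant in Eq. (3) by $\det A$, where

$$A=1+Q^{1/2}(M^\dagger M-1)Q^{1/2}>0 .$$

The variables $\gamma_j=(M^\dagger M)_{jj}$ are independent and have mean one. Let $\chi$ be the diagonal matrix with entries $\chi_j=\mathbf 1\{\gamma_j>1\}-{\rm Prob}(\gamma_j>1)$, and let $\delta=\langle\chi_j\gamma_j\rangle\in(0,1)$. The Hermitian matrix $\Gamma=\frac\delta2Q^{1/2}\chi Q^{1/2}$ has norm at most $1/2$. From $\ln\det[A(1-\Gamma)]\le{\rm tr}[A(1-\Gamma)-1]$, and $-z-\ln(1-z)\le z^2$ for $|z|\le1/2$, we get

$$\ln\det A\le{\rm tr}(A-1)-{\rm tr}[(A-1)\Gamma]+{\rm tr}\,\Gamma^2 .$$

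Now average over $M$. The first term vanishes. In the second, the off-diagonal elements of $M^\dagger M$ drop out because the columns have independent phases, which leaves $-\frac12\delta^2\sum_jQ_{jj}^2$. The third is at most $\frac14\delta^2\sum_jQ_{jj}^2$. As $\langle{\rm tr}\,Q\rangle=N\Phi_t'$, the Cauchy–Schwarz inequality yields

$$\Phi_{t+1}\le\Phi_t-c\,(\Phi_t')^2.\tag{8}$$

Introduce $\Phi_t^*(n)=\sup_y[ny-\Phi_t(y)]$ for $0<n<1$. Using Eq. (8) at the point where $\Phi_t'=n$ gives $\Phi_{t+1}^*(n)\ge\Phi_t^*(n)+cn^2$. Also $\Phi_0^*(n)\ge n\ln n-n$. With $v=nT$ we obtain, for $Y\ge1$,

$$T\Phi\le\sup_{v>0}\left[v(Y+1-\ln v)-cv^2\right]\le CY^2.\tag{9}$$

We turn to the lower bound and assume $D\ge3$, $m\ge4$. Restrict the matrices to a cube of side $\ell$ and volume $V=\ell^D$, and consider a block of $S\le\ell^2$ layers. Let $P$ and $X$ now refer to this block. We claim that, for $\ell$ sufficiently large,

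$$\left\langle\frac1{\det(1+e^yX)}\right\rangle\le\exp\left(-\frac{c_0Y^2V}{S}\right),\qquad 1\le Y=y+\ln S\le2\sqrt S .\tag{10}$$

The inverse determinant is the average of $\exp(-e^y\|P\psi_0\|^2)$ over a standard complex Gaussian vector $\psi_0$. Put $\psi_t=M_t\psi_{t-1}$, and let $\rho_t(x)$ be the mean of $|\psi_t|^2$ over the orbitals at $x$. Given $\psi_{t-1}$, the components of $\psi_t$ are independent Gaussians with variances $\sum_{x'}p(x-x')\rho_{t-1}(x')$. Hence $\rho_t(x)$ equals this sum times a weight $\omega(t,x)$, and the weights are independent Gamma variables of shape $m$ and mean one. It follows that $\|P\psi_0\|^2=mZ$, where

$$Z=\sum_{x_0,\dots,x_S}\ \prod_{t=1}^Sp(x_t-x_{t-1})\prod_{t=0}^S\omega(t,x_t)\tag{11}$$

is the partition function of a directed polymer confined to the cube. All its weights are positive, and we need the probability that it is abnormally small.

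Let $Z(t,x)$ be the contribution of the paths through $(t,x)$. It is at most $\omega(t,x)$ times two independent partition functions of unconfined walks starting at $x$, one running forward in $t$ and one backward. We estimate their moments by replicas, as in Ref. [17]. Since $\langle\omega^2\rangle=1+1/m$ and $\langle\omega^3\rangle\le(1+1/m)^3$, each meeting of two replicas contributes a factor at most $1+1/m$. By Hölder's inequality over the three pairs, the third moment is at most the mean of $(1+1/m)^{3\mathcal N}$, where $\mathcal N$ counts the meetings of two walks after their start.

The law of $\mathcal N$ is geometric, with ratio $q=1-1/G$. If $p_t$ denotes the $t$-step distribution, then

$$G=\sum_{t\ge0}p_{2t}(0)\le\sum_{t\ge0}p_t(0)=\frac{2D+1}{2D}\,G_D<\frac76\cdot1.52 .$$

Here $G_D\le G_3=1.516\ldots$ is the Green function of the simple random walk at the origin [18]. Thus $q<0.44$ and $(1+1/m)^3q<1$, so that

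$$\langle Z(t,x)^3\rangle\le C.\tag{12}$$

A walk starting in the central half of the cube stays inside for $\ell^2$ steps with probability bounded below. Hence $\langle Z\rangle\ge4c_1V$, while Eq. (12) gives $\langle Z^2\rangle\le CV^2$. By the Paley–Zygmund inequality, $Z\ge2c_1V$ with probability at least $2c_2$.

Call a point heavy if $Z(t,x)>K\sqrt S$. By Eq. (12), the sum of $Z(t,x)$ over heavy points has mean at most $CV/K^2$, and $\sum Z(t,x)^2$ has mean at most $CSV$. For a large constant $K$, Markov's inequality therefore gives a set $\mathcal G$ of environments, of probability at least $c_2$, on which

$$Z\ge2c_1V,\qquad\sum_{\rm heavy}Z(t,x)\le c_1V,\qquad\sum_{t,x}Z(t,x)^2\le KSV .$$

For $\omega'\in\mathcal G$, the paths avoiding heavy points have total weight at least $c_1V$. Normalize their weights to a probability distribution, and let $w(t,x)$ be the probability of visiting $(t,x)$. Then

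$$\max w\le C\sqrt S/V,\qquad\sum w^2\le CS/V .$$

For any other environment $\omega$, Jensen's inequality over these paths gives

$$\ln Z(\omega)\ge\ln(c_1V)+\sum_{t,x}w(t,x)\ln\frac{\omega(t,x)}{\omega'(t,x)} .\tag{13}$$

Comparison with a nearby good environment is Talagrand's method, applied to polymers in Ref. [19]. The heavy points have been removed because $\ln\omega$ has only an exponential lower tail. We use Talagrand's two-level inequality [20]: for a product of two-sided exponential laws, any Borel set $\mathcal G$ and any $v>0$,

$${\rm Prob}\left(\mathcal G+6\sqrt v\,B_2+9v\,B_1\right)\ge1-e^{-v}/{\rm Prob}(\mathcal G),$$

where $B_1$ and $B_2$ are the unit balls of $l^1$ and $l^2$. The variable $\ln\omega$ has a log-concave density, so it is a Lipschitz image of a two-sided exponential variable. The inequality therefore holds for $\ln\omega$ with other constants.

Take $v=z^2V/S$ with $0<z\le\sqrt S$. The $B_2$ displacement lowers the right side of Eq. (13) by at most $Cz$. The $B_1$ displacement lowers it by at most $Cz^2/\sqrt S\le Cz$. Consequently, with some $C_0\ge1$,

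$${\rm Prob}\left(Z<c_1Ve^{-C_0z}\right)\le Ce^{-z^2V/S}.\tag{14}$$

Choose $z=Y/2C_0$. Then $e^{y-C_0z}=e^{Y/2}/S\ge Y^2/8S$, and Eq. (14) gives $\langle\exp(-me^yZ)\rangle\le C\exp(-cY^2V/S)$. The prefactor is absorbed for large $\ell$ because $V/S\ge\ell^{D-2}\ge\ell$. This proves Eq. (10).

Now take $\ell=L$ and $S=T$, removing the bonds that close the torus by (i). Jensen's inequality and Eq. (10) give $T\Phi\ge cY^2$ for $1\le Y\le2\sqrt T$. Since $\Phi$ is increasing, this extends to $Y\le K'\sqrt T$ for any fixed $K'$. Since $\Phi$ is concave in $e^y$ and vanishes at $e^y=0$, we also have $T\Phi\ge ce^Y$ for $Y\le1$.

There remains the range $Y>K'\sqrt T$, which contains arbitrarily long conducting samples. For $K'\ge2$ we have $y\ge Y/2$ there. Put $\theta=y/T\le\tau_0$ and $\ell=\lceil C_1/\theta\rceil$, with $C_1$ to be fixed below. A small $\tau_0$ makes $\ell$ as large as needed, and $K'\ge4C_1$ ensures $\ell\le\sqrt T\le L$. We shall pass many channels through a tube of cross-section $\ell^D$, one block at a time.

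Consider a block with $\ell^2/4\le S\le\ell^2$, and let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of its $X$. Use Eq. (10) with $Y=\ell$, together with $\langle{\rm tr}X\rangle\le mV$. By Markov's inequality, outside an event of probability $e^{-\ell/2}$ we have $\lambda_1\le e^\ell$ and

$$\tfrac12c_0V\le\ln\det(1+e^\ell X)\le3k\ell+mVe^\ell\lambda_k .$$

For $k=\lfloor c_0V/12\ell\rfloor$ this implies $\lambda_k\ge e^{-2\ell}$, so that $h=k^{-1}\sum_{i\le k}\ln\lambda_i\ge-2\ell$.

On the exceptional event we use $h\ge(mV)^{-1}\ln\det X$. By Eq. (7), $\langle(\det X)^{-1/2}\rangle\le C^{mVS}$, so the negative part of $h$ has second moment at most $CS^2$. Thus $\langle h\rangle\ge-2\ell-C\ell^2e^{-\ell/4}\ge-3\ell$.

The sum of the squared moduli of the $k\times k$ minors of $P$ is at least $\lambda_1\cdots\lambda_k$, and there are at most $(mV)^{2k}$ of them. The largest minor $\Delta$ therefore obeys

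$$\langle\ln|\Delta|^2\rangle\ge-4k\ell.\tag{15}$$

To join the blocks we use a routing theorem [21]. Any permutation of the vertices of a rectangular grid can be realized by rounds of exchanges along disjoint edges, the number of rounds being at most a constant, depending on the dimension, times the longest side. Our sites and orbitals form such a grid, and one layer permits any such round. Hence any two sets of $k$ channels can be joined by $k$ paths that never meet, in $R\le C\ell$ layers.

Divide the $T$ layers into $J=\lceil T/\ell^2\rceil\le2T/\ell^2$ nearly equal intervals. Call the last $R$ layers of each interval a connector. The rest of each interval is a block with $\ell^2/4\le S\le\ell^2$.

Condition on all the blocks, and let $\Delta_j$ be the largest minor of block $j$. In connector $j$, choose paths that never meet from the rows of $\Delta_j$ to the columns of $\Delta_{j+1}$. In the last connector, choose constant paths. Let $f$ be the minor of the whole product with the columns of $\Delta_1$ and the rows of $\Delta_J$.

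By the Cauchy–Binet formula, $f$ is a homogeneous polynomial of degree $kRJ$ in the connector entries, of degree at most one in each. The monomial formed by the chosen paths fixes all intermediate row and column sets, so its coefficient is $\pm\prod_j\Delta_j$. Since $\det(1+e^yX)\ge e^{ky}|f|^2$, Eqs. (7) and (15) give for the tube

$$\langle\ln\det(1+e^yX)\rangle\ge ky-kJ(4\ell+CR)\ge kT\left(\theta-C_2/\ell\right).$$

With $C_1=2C_2$ this is at least $k\theta T/2$. The torus contains at least $(L/2\ell)^D$ disjoint tubes, and by (i) we may remove all other bonds. Hence $\Phi\ge c\theta T/\ell\ge c'Y^2/T$, which completes the proof of Eq. (4).

The conductance follows from Eq. (4). Let $d\varrho(\lambda)$ be the mean eigenvalue distribution of $X$, so that $\int\lambda\,d\varrho=1$. At $Y=0$ we have $T\int\ln(1+\lambda/T)\,d\varrho\ge c$. The region $\lambda>KT$ contributes at most $K^{-1}\ln(1+K)$, so $\int_{\lambda\le KT}\lambda\,d\varrho\ge c/2$ for a large constant $K$. Substitution in Eq. (3) gives, for every $y$,

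$$\frac{cNe^y}{(1+e^Y)^2}\le\langle g\rangle\le4N\Phi'(y)\le4Ne^y,\tag{16}$$

and this proves Eq. (5a).

Next regard $\Phi$ as a convex function of $Y$. For $Y\ge1$,

$$\frac{\Phi(Y)-\Phi(0)}{Y}\le\Phi'(Y)\le\frac{\Phi(2Y)}{Y}.$$

Together with Eqs. (4), (9) and (16), this gives $T\Phi'\le C(1+Y)$ for all $Y\ge0$, and $T\Phi'\ge cY$ for large $Y$. For small $\varepsilon$ and large $Y_0$ we then have $\Phi'(Y)-\Phi'(\varepsilon Y)\asymp Y/T$, which is Eq. (5b).

Finally, let $d=2$ or $3$. Equation (3) implies $g\le4\sum_j\min(1,e^yX_{jj})$. For $L>2T$, the argument leading to Eq. (11) shows that $X_{jj}$ is distributed as the partition function of a polymer on $\mathbb Z^D$ starting from one point. Replace each $\omega$ by its conditional mean given the sign of $\omega-1$. By concavity this can only increase the mean of the minimum. The new partition function $\bar Z$ has two-valued weights of mean one.

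Junk and Lacoin [22] proved that a polymer has strictly negative free energy if its walk has finite range, the difference of two walks is recurrent, and the logarithms of its mean-one weights are nonconstant with all exponential moments. Thus $T^{-1}\langle\ln\bar Z\rangle\to-F<0$. Changing one layer changes $\ln\bar Z$ by a bounded amount, so Azuma's inequality gives ${\rm Prob}(\ln\bar Z>-FT/2)\le Ce^{-cT}$. Equation (6) follows with $\tau_1=F/4$, and the theorem is proved.

Let us compare these results with the scaling theory. For $d\ge4$ the transition is at $\tau=0$. At $\tau<0$ the mean squared Green function over a distance $(t,x)$, summed over the final orbital, is exactly $e^{\tau t}p_t(x)$. Its decay in $t$, and the decay in $x$ of its sum over $t$, give

$$\xi_\parallel=|\tau|^{-1},\qquad\xi_\perp\simeq[(2d-1)|\tau|]^{-1/2},$$

and Eq. (5a) shows that the conductance decays on the same length $\xi_\parallel$. Thus $\nu=1/2$, and a Thouless block has $T=L^2$. For such a block at $\tau=0$, Eq. (5b) gives

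$$\bar g_c(L)\asymp L^{\mu},\qquad\mu=d-3.\tag{17}$$

The average here is over contact barriers or, equivalently, over a window of $\tau$ of width less than $T^{-1}\ln T$ adjoining the critical point.

The growth is also visible without this average. With ideal contacts and $\tau=-T^{-1}\ln T$, Eq. (5a) gives $\langle g\rangle\asymp L^{d-3}$. The conductance is therefore unbounded *inside the insulating phase*, where one-parameter scaling requires $g<g_c$. At fixed small $\tau<0$ it rises to a large value and then falls exponentially, which is the non-monotonic behaviour predicted in Ref. [3].

The longitudinal conductivity $\sigma=\bar gT/L^{d-1}$ of large samples, cubes included, lies between two positive constants throughout $0\le\tau\le\tau_0$. Hence $s=0$. The anisotropic Wegner relation $\sigma\sim\xi_\parallel/\xi_\perp^{d-1}$ would instead require $s=(d-3)\nu>0$. The actual exponents satisfy

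$$s=\nu(d-3-\mu),\qquad\mu=d-d_{c2},\qquad d_{c2}=3,\tag{18}$$

which is the anisotropic form of Eq. (1). Since $T\sim L^2$, the longitudinal direction counts twice, and the effective dimension is $d^*=d+1$. In these terms $\mu=d^*-4$ and $\nu=1/2$, exactly the values of Ref. [3]. The role of the second parameter is played by the variance $1/m$ of the weights $\omega$, which originates in the random hopping. When small it leaves the mean-field solution intact for $d>3$, whereas for $d\le3$ any value of it destroys that solution.

The limits of the result are as follows. It concerns a chiral system with a preferred direction, so it does not contradict $d_{c2}=\infty$ for the Wigner–Dyson classes, and it does not derive the particular flow equations of Ref. [3]. The powers in Eqs. (4) and (5) are exact, but the amplitudes are only bounded. With ideal contacts at exactly $\tau=0$, Eq. (16) gives only $cL^{d-5}\le\langle g\rangle\le CL^{d-3}\ln L$, which proves divergence of this unaveraged quantity for $d\ge6$. The transverse conductivity, and the true critical exponents for $d\le3$, are not determined here.

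---

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello, T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] F. Wegner, Z. Phys. B **25**, 327 (1976).

[3] I. M. Suslov, *Upper critical dimension in the scaling theory of localization*, arXiv:cond-mat/9912159.

[4] D. Vollhardt, P. Wölfle, Phys. Rev. Lett. **48**, 699 (1982).

[5] A. D. Mirlin, Y. V. Fyodorov, Phys. Rev. Lett. **72**, 526 (1994).

[6] E. Tarquini, G. Biroli, M. Tarzia, Phys. Rev. B **95**, 094204 (2017).

[7] B. L. Altshuler, V. E. Kravtsov, A. Scardicchio, P. Sierant, C. Vanoni, arXiv:2403.01974.

[8] A. Scardicchio, C. Vanoni, arXiv:2611.32725.

[9] J. Cardy, arXiv:1004.3198.

[10] A. Nahum, J. T. Chalker, P. Serna, M. Ortuño, A. M. Somoza, arXiv:1308.0144.

[11] P. W. Brouwer, C. Mudry, B. D. Simons, A. Altland, Phys. Rev. Lett. **81**, 862 (1998).

[12] Z. Xiao, K. Kawabata, X. Luo, T. Ohtsuki, R. Shindou, arXiv:2211.09999.

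[13] C. M. Newman, Commun. Math. Phys. **103**, 121 (1986).

[14] J.-P. Eckmann, C. E. Wayne, Commun. Math. Phys. **121**, 147 (1989).

[15] J. Cook, B. Derrida, J. Stat. Phys. **61**, 961 (1990).

[16] S. Mu, A. A. Saberi, M. Kardar, arXiv:2608.03730.

[17] E. Bolthausen, Commun. Math. Phys. **123**, 529 (1989).

[18] G. N. Watson, Quart. J. Math. **10**, 266 (1939).

[19] P. Carmona, Y. Hu, Probab. Theory Relat. Fields **124**, 431 (2002).

[20] M. Talagrand, Lecture Notes in Math. **1469**, 94 (1991); B. Maurey, Geom. Funct. Anal. **1**, 188 (1991); S. Bobkov, M. Ledoux, Probab. Theory Relat. Fields **107**, 383 (1997).

[21] N. Alon, F. R. K. Chung, R. L. Graham, SIAM J. Discrete Math. **7**, 513 (1994).

[22] S. Junk, H. Lacoin, arXiv:2502.04113, extending results of F. Comets and V. Vargas, and of H. Lacoin, for the simple random walk.
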